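\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\FT}{\mathbb{F}_2}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title{A Short Proof of Deng's Formula for the Davenport Constant of a Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Davenport constant of a commutative ring records how long a product can be if no factors may be dropped without changing its value. Deng expressed this constant, for every finite commutative ring, through the Davenport constants of subgroups of the unit group. In this paper, we prove his formula by converting an irreducible sequence directly into a sequence of units. The only fact needed from zero-sum theory is a simple count of subsequences, which we also prove.
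\end{abstract}
\maketitle

\section{Introduction}
The Davenport constant of a finite abelian group goes back to Rogers \cite{Rogers} and to Davenport. Versions for commutative semigroups were formulated by Geroldinger and Halter-Koch \cite{GHK} and by Wang and Gao \cite{WangGao2008}. We will work with the following definitions, for a commutative semigroup $S$ with identity.

\begin{definition}
A finite sequence in $S$ is \textit{irreducible} if its product differs from the product of each of its proper subsequences. Subsequences are specified by positions, and the empty one has product $1$.
\end{definition}

\begin{definition}
The \textit{Davenport constant} $D(S)$ is the least positive integer $k$ for which $S$ has no irreducible sequence of length $k$, or $\infty$ if there is none. We write $d(S)$ for the supremum of the lengths of irreducible sequences.
\end{definition}

\begin{remark}
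Subsequences of irreducible sequences are irreducible, so $D(S)=d(S)+1$. In a group, a sequence is irreducible exactly when no nonempty subsequence has product $1$.
\end{remark}

We keep these conventions throughout:
\begin{itemize}
\item Rings are commutative and have an identity. For a ring $R$, the constants $D(R)$ and $d(R)$ refer to multiplication, and $U(R)$ is the group of units.
\item Groups are abelian and multiplicative, and $C_2$ is the group of order two.
\item The \textit{nilpotency index} of a finite local ring with maximal ideal $\m$ is the least $e\ge1$ with $\m^e=0$.
\item A local ring is \textit{exceptional} if it is isomorphic to one in this table:
\end{itemize}
\begin{center}
\begin{tabular}{c|cccc}
ring & $\BZ/2\BZ$ & $\BZ/4\BZ$ & $\BZ/8\BZ$ & $\FT[x]/(x^2)$\\
\hline
generator of $\m$ & $0$ & $2$ & $2$ & $x$\\
nilpotency index & $1$ & $2$ & $3$ & $2$\\
unit group & trivial & $C_2$ & $C_2^2$ & $C_2$
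\end{tabular}
\end{center}

\section{Previous Results}
The first comparisons of $D(R)$ with $D(U(R))$ concerned special rings. Wang \cite{WangII} showed that the two agree for nonzero finite quotients of $\mathbb{F}_q[x]$ with $q>2$, and Zhang, Wang, and Qu \cite{ZWQ} bounded their difference for $q=2$. Wang and Gao \cite{WangGao2016}, correcting \cite{WangGao2008}, bounded it for products of rings $\BZ/n\BZ$.

Every finite ring is a product of local rings \cite[Theorem 8.7]{AM}, so the following result covers all finite rings.

\begin{theorem}[Deng, 2016, {\cite[Theorem 3.2]{Deng}}]\label{deng}
Let
\[
R=(\BZ/2\BZ)^{k_1}\times(\BZ/4\BZ)^{k_2}\times(\BZ/8\BZ)^{k_3}\times(\FT[x]/(x^2))^{k_4}\times R'
\]
be a finite ring, where no local factor of $R'$ is exceptional. Then
\[
D(R)=\max_{\substack{0\le a\le k_2+k_4\\ 0\le b\le k_3}}
\Big[D\big(U(R')\times C_2^{\,k_2+k_4+2k_3-a-2b}\big)+k_1+2a+3b\Big].
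\]
\end{theorem}

The only earlier proof that we know of is the one in \cite{Deng}. It develops Davenport constants relative to a semigroup ideal, proves a product theorem for ``unit-stabilized pairs,'' and applies that theorem to one local factor at a time. The exceptional rings are then identified in seven steps, with the help of Olson's theorem on $p$-groups.

Our proof shares its starting point with \cite{WangII,WangGao2016,Deng}; see also \cite{WangIrr}. One sets aside some terms, with product $p$, and replaces each remaining term by a unit having the same effect on $p$. The terms set aside must then be paid for by units that fix $p$. In \cite{WangII,WangGao2016,Deng}, this is done by choosing a minimal subsequence, studying when the stabilizers of its partial products grow, and applying the inequality $D(G)\ge D(H)+D(G/H)-1$ of \cite[Lemma 6.1.3]{GHK}, or a relative version, along the resulting chain.

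\section{Summary of New Results}
The contribution of this paper is a shorter proof of Theorem \ref{deng}. We will establish it in the following form, which is the ring case of \cite[Theorem 8.1]{Deng} with the local constants evaluated.

\begin{theorem}\label{main}
Let $R=R_1\times\dots\times R_r$, where $R_i$ is a finite local ring of nilpotency index $e_i$. Let $E=\{i: R_i\text{ is exceptional}\}$, and for $I\subseteq E$ put $G_I=\prod_{i\notin I}U(R_i)$. Then
\[
d(R)=\max_{I\subseteq E}\Big[d(G_I)+\sum_{i\in I}e_i\Big].
\]
\end{theorem}

Two observations shorten the argument. First, the terms to set aside can be chosen by counting: for each $i$, take those that are nonunits in $R_i$, stopping at $e_i$. If $c<e_i$ terms are taken, they are paid for by the explicit group $1+\m_i^{e_i-c}$, where $\m_i$ is the maximal ideal of $R_i$. This treats all factors at once, with no stabilizer chains, quotient groups, or relative constants. Second, the elementary bound $\abs{G}\le2^{d(G)}$ shows that this group is large enough, and its equality case also produces the four exceptional rings. Olson's theorem is therefore not needed.

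Apart from basic facts about finite local rings, the proof is self-contained.

\section{Davenport constant for groups}
The following lemma rests on the folklore fact that the subproducts of a maximal irreducible sequence cover the group (compare \cite[Lemma 2.1]{WangIrr}).

\begin{lemma}\label{count}
A finite abelian group $G$ satisfies $\abs{G}\le 2^{d(G)}$. If equality holds, then $g^2=1$ for all $g\in G$.
\end{lemma}
\begin{proof}
An irreducible sequence has distinct partial products, so it has length less than $\abs{G}$ and can be extended to a maximal irreducible sequence $A$. Appending any $h^{-1}\in G$ to $A$ creates a subsequence with product $1$ that uses the new term. Thus every $h\in G$ is the product of one of the $2^{\abs{A}}\le 2^{d(G)}$ subsequences of $A$.

If $g^2\ne1$, then the sequence $g,g$ is irreducible, and we may take $A$ to extend it. Two of the subsequences then have product $g$, so the inequality is strict.
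\end{proof}

\section{Local Rings}
Let $L$ be a finite local ring with maximal ideal $\m$ and nilpotency index $e$. Each inclusion in $L\supset\m\supset\dots\supset\m^e=0$ is strict, since two equal consecutive powers would both equal $\m^e$. Each step therefore has index at least two, and
\begin{equation}\label{size}
\abs{\m^{e-c}}\ge 2^c\qquad(0\le c\le e).
\end{equation}
The identities $(1-t)^2=1$ and $3^2=1$ in the next proof are also used in \cite[Theorem 9.2]{Deng}.

\begin{lemma}\label{exceptional}
If $d(U(L))<e$, then $L$ is exceptional.
\end{lemma}
\begin{proof}
By \eqref{size} and Lemma \ref{count},
\[
2^{e-1}\le\abs{1+\m}\le\abs{U(L)}\le 2^{d(U(L))}\le 2^{e-1},
\]
so equality holds throughout. The first equality forces $\abs{\m/\m^2}\le2$, so $\m=(t)$ for some $t$ by Nakayama's lemma. The second gives $L=\m\cup(1+\m)$, so $\abs{L}=2^e$ and $2\in\m$. The third shows that every unit has square $1$. Writing $2=st$, we obtain
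\[
0=(1-t)^2-1=(1-s)t^2.
\]
\begin{itemize}
\item If $s$ is a unit, then $\m=(2)$, so $2^{e-1}\neq0$. Hence $1$ has additive order $2^e$ and $L\simeq\BZ/2^e\BZ$. Since the unit $3$ has square $1$, we have $e\le3$.
\item If $s\in\m$, then $1-s$ is a unit, so $t^2=0$ and $2=st\in\m^2=0$. Hence $L=\{0,t,1,1+t\}$ is $\BZ/2\BZ$ or $\FT[x]/(x^2)$, according to whether $t$ is zero.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{units}
Let $0\le c\le e$, and assume that $c<e$ if $L$ is exceptional. Then $U(L)$ contains an irreducible sequence of length $c$ whose terms fix every element of $\m^c$ under multiplication.
\end{lemma}
\begin{proof}
If $c<e$, then $H=1+\m^{e-c}$ is a subgroup of $U(L)$ fixing every element of $\m^c$, and $d(H)\ge c$ by \eqref{size} and Lemma \ref{count}. If $c=e$, then every unit fixes $\m^c=0$, and $d(U(L))\ge c$ by Lemma \ref{exceptional}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{deng}}
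Write $\m_i$ for the maximal ideal of $R_i$, and $y^{(i)}$ for the $i$th coordinate of $y\in R$. We regard $R_i$ and $G_I$ as multiplicative subsets of $R$ by putting $1$ in all the missing coordinates.

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Lower bound.} Fix $I\subseteq E$. Take an irreducible sequence of length $d(G_I)$ in $G_I$, and for each $i\in I$ append $e_i$ copies of a generator $t_i$ of $\m_i$. A subsequence with the same product must keep every copy of $t_i$, since $e_i$ is the least exponent with $t_i^{e_i}=0$ in $R_i$. The coordinates outside $I$ show that it must keep every term from $G_I$ as well. Thus $d(R)\ge d(G_I)+\sum_{i\in I}e_i$.

\medskip
\textit{Upper bound.} Let $a_1,\dots,a_n$ be irreducible in $R$. For each $i$, let $J_i$ consist of the positions $j$ with $a_j^{(i)}\in\m_i$, keeping only the first $e_i$ if there are more. Put
\[
c_i=\abs{J_i},\qquad J=\bigcup_i J_i,\qquad p=\prod_{j\in J}a_j,\qquad I=\{i\in E: c_i=e_i\}.
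\]
Then $p^{(i)}\in\m_i^{c_i}$ for all $i$. We form a sequence $B$ in $G_I$ from two kinds of terms.
\begin{itemize}
\item For each $j\notin J$, take the element $u_j$ with coordinates
\[
u_j^{(i)}=\begin{cases}a_j^{(i)}&\text{if }c_i<e_i,\\ 1&\text{if }c_i=e_i.\end{cases}
\]
In the first case $a_j^{(i)}$ is a unit, because $j\notin J_i$. In the second case $p^{(i)}=0$. Therefore $u_j\in G_I$ and $pu_j=pa_j$.
\item For each $i\notin I$, take the terms of an irreducible sequence $B_i$ in $U(R_i)$ of length $c_i$, as given by Lemma \ref{units}. All of these terms fix $p$.
\end{itemize}

We claim that $B$ is irreducible. Consider a subsequence with product $1$, and let $K$ be the set of $j$ for which it uses $u_j$. Multiplying its product by $p$ gives
\[
p=p\prod_{j\in K}u_j=p\prod_{j\in K}a_j.
\]
As $K$ is disjoint from $J$, this shows that deleting the terms $a_j$ with $j\in K$ does not change $a_1\cdots a_n$. So $K$ is empty. The $i$th coordinate now shows that no term of $B_i$ is used either, which proves the claim. Since $\abs{J}\le\sum_i c_i$, we conclude that
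\[
d(G_I)\ge\abs{B}=n-\abs{J}+\sum_{i\notin I}c_i\ge n-\sum_{i\in I}c_i=n-\sum_{i\in I}e_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{deng}]
Adding a factor $\BZ/2\BZ$ to $I$ leaves $G_I$ unchanged, so the maximum in Theorem \ref{main} is attained with all $k_1$ such factors in $I$. Suppose that $I$ also contains $a$ factors of type $\BZ/4\BZ$ or $\FT[x]/(x^2)$, and $b$ factors of type $\BZ/8\BZ$. The table in the introduction gives
\[
G_I\simeq U(R')\times C_2^{\,k_2+k_4+2k_3-a-2b},\qquad \sum_{i\in I}e_i=k_1+2a+3b.
\]
Substituting these into Theorem \ref{main} and adding $1$ to both sides gives the formula.
\end{proof}

\begin{remark}
Nothing is lost by assuming that $R$ is finite. A local ring $L$ satisfies $\abs{L}\le2\abs{U(L)}$, because $1+\m\subseteq U(L)$. So if $R'$ is a product of nonexceptional local rings and is infinite, then $U(R')$ is infinite. By the covering argument of Lemma \ref{count}, an infinite abelian group has no maximal irreducible sequence. Both sides of the formula are then infinite.
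\end{remark}

\section{A corollary of Theorem \ref{main}}
The form of Theorem \ref{main} also makes Deng's bounds on $D(R)-D(U(R))$ easy to read off.

\begin{corollary}[{\cite[Corollary 3.1]{Deng}}]
With the notation of Theorem \ref{deng},
\[
k_1\le D(R)-D(U(R))\le k_1+k_2+k_3+k_4.
\]
\end{corollary}
\begin{proof}
For the lower bound, let $I$ consist of the factors $\BZ/2\BZ$. For the upper bound, let $I\subseteq E$ be arbitrary, and note that $U(R_i)\simeq C_2^{e_i-1}$ for $i\in I$. Appending a basis of each of these groups to a longest irreducible sequence in $G_I$ gives an irreducible sequence in $U(R)$. Hence $d(G_I)+\sum_{i\in I}e_i\le d(U(R))+\abs{I}$, and $\abs{I}\le k_1+k_2+k_3+k_4$.
\end{proof}

\end{document}
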